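\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\def\paren#1{\left( #1 \right)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Long doubled patterns are $2$-avoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word avoids a pattern $p$ if none of its factors is obtained by substituting
non-empty words for the variables of $p$, and $p$ is $k$-avoidable if some infinite
word on $k$ letters avoids it. A pattern in which every variable is repeated is called
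doubled. Ochem proved that doubled patterns are $3$-avoidable. We show that all but
finitely many of them are $2$-avoidable, which answers a question of Ochem and Pinlou.
Moreover, the growth rate of the binary words avoiding a doubled pattern tends to $2$
as the length of the pattern tends to infinity. Both results also hold for patterns
with reversal.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%

A \emph{pattern} $p$ is a finite non-empty word whose letters $A,B,C,\dots$ are called
\emph{variables}. An \emph{instance} of $p$ is a word $h(p)$, where $h$ is a non-erasing
morphism, and a word \emph{avoids} $p$ if none of its factors is an instance of $p$.
The pattern is \emph{$k$-avoidable} if it is avoided by an infinite word on $k$ letters,
and the least such $k$ is its \emph{avoidability index}. We write $v(p)$ for the number
of variables of $p$, and we call $p$ \emph{doubled} if each of them appears at least twice.

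Ochem~\cite{O16} proved that every doubled pattern is $3$-avoidable. This completed the work
of Cassaigne~\cite{Cassaigne} and Ochem~\cite{O06} for $v(p)\le3$ and of Bell and
Goh~\cite{BG} for $v(p)\ge6$. Three letters are needed for some doubled patterns,
such as $AA$ and $ABCCBADD$. Ochem and Pinlou~\cite{OP} asked whether two letters suffice
once $v(p)$ is large enough. The question is repeated at the end of~\cite{O16}, and
Domenech and Ochem~\cite{DO} state it as the conjecture that only finitely many doubled
patterns are not $2$-avoidable. We prove this conjecture.

\begin{theorem}\label{main}
Up to renaming the variables, only finitely many doubled patterns are not $2$-avoidable.
In particular, there exists $k$ such that every doubled pattern with at least $k$ variables
has avoidability index $2$.
\end{theorem}

Blanchet-Sadri and Woodhouse~\cite{BW} and Ochem and Pinlou~\cite{OP} obtained
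$2$-avoidability under the condition $|p|\ge3\times2^{v(p)-1}$. Domenech and Ochem~\cite{DO}
obtained it for the square-free doubled patterns with at most $4$ variables.
The main difficulty in Theorem~\ref{main} comes from patterns with many variables and
length equal or close to $2v(p)$.

Our proof also covers \emph{patterns with reversal}, as studied by Currie, Mol, and
Rampersad~\cite{CMR}. There a variable $X$ may also appear in the form $X^R$, and $h(X^R)$ is
required to be the mirror image of $h(X)$. Both forms count as appearances of $X$.
Doubled patterns with reversal are known to be $3$-avoidable~\cite{DO}.

\begin{theorem}\label{growth}
For every real $1<\alpha<2$, there exists $N_0$ with the following property.
If $p$ is a doubled pattern, with or without reversal, and $|p|\ge N_0$, then for every $n$
at least $\alpha^n$ binary words of length $n$ avoid $p$.
\end{theorem}

Theorem~\ref{main} follows from Theorem~\ref{growth} by K\"onig's lemma.
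In Section~\ref{sec:method}, we reduce Theorem~\ref{growth} to finding a random word
in which instances of $p$ are rare. In Section~\ref{sec:kinds}, we divide long patterns
into two kinds. The uniform random word handles the first kind (Section~\ref{sec:unbiased}).
For the second kind, we give the letters a small periodic bias whose period is chosen according
to $p$ (Section~\ref{sec:biased}).

Throughout, $[n]=\{1,\dots,n\}$, and the constants implied by $O(\cdot)$ are absolute.

%%%%%%%%%%%%%%%%%%%%%
\section{Weighting the power series method}\label{sec:method}
%%%%%%%%%%%%%%%%%%%%%

Suppose that each of the $v$ variables of $p$ appears exactly twice. Over two letters,
the power series method of~\cite{BG} asks for a positive root of
$$1-2\xi+\paren{\frac{2\xi^2}{1-2\xi^2}}^v$$
in the domain of convergence $\xi<1/\sqrt2$. There is none, whatever $v$ is, because the last term
is at least $1$ for $\xi\ge\frac12$. We modify the method in two ways: we give weights to
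the words, and we treat the words with unusual statistics separately.

Our alphabet is $\{-1,1\}$. A \emph{bias} is a real sequence $(b_i)_{i\ge1}$ with
$|b_i|\le\frac1{10}$. It defines a random word $w_1w_2\cdots$ with independent letters
such that $\EE w_i=b_i$. Given a pattern $p$ and a bias, we put
$$a_n=\sup_{t\ge0}\ \PP(w_{t+1}\cdots w_{t+n}\text{ is an instance of }p).$$
The following lemma is a weighted form of the induction in~\cite[Section~2]{O16}.

\begin{lemma}\label{series}
If $\xi\ge1$ and $1-\xi+\sum_{n\ge1}a_n\xi^n\le0$, then for every $i$, the word
$w_1\cdots w_i$ avoids $p$ with probability at least $\xi^{-i}$.
\end{lemma}

\begin{proof}
Let $f_i$ be this probability, so that $f_0=1$. We show by induction that $f_i\ge f_{i-1}/\xi$.
If $w_1\cdots w_{i-1}$ avoids $p$ and $w_1\cdots w_i$ does not, then for some $n$, the word
$w_{i-n+1}\cdots w_i$ is an instance of $p$ and $w_1\cdots w_{i-n}$ avoids $p$.
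The last two events are independent. Hence
$$f_i\ge f_{i-1}-\sum_{n=1}^ia_nf_{i-n}
\ge f_{i-1}\Big(1-\sum_{n\ge1}a_n\xi^{n-1}\Big)\ge f_{i-1}/\xi.$$
\end{proof}

We call a pattern \emph{reduced} if each variable appears two or three times.
As observed in~\cite{OP}, it suffices to consider reduced patterns. Indeed, if a variable
appears at least four times, then we can give a new name to two of its appearances, keeping
any reversal marks. The new pattern is doubled and has the same length, and every word avoiding it
avoids the old pattern. From now on, $p$ is a reduced pattern of length $N$, possibly with reversal.

A \emph{length vector} $\ell$ assigns a positive integer $\ell_X$ to each variable $X$.
If $X$ or $X^R$ stands at position $x\in[N]$ of $p$, then we also write $\ell_x$ for $\ell_X$.
We put
$$L_x=\ell_1+\dots+\ell_x,\qquad |\ell|=L_N,\qquad S_x=\{L_{x-1}+1,\dots,L_x\},$$
where $L_0=0$, and we call $S_x$ the \emph{segment} of $x$.
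Let $\cE_\ell$ be the event that $w_1\cdots w_{|\ell|}=h(p)$ for some $h$ such that
$|h(X)|=\ell_X$ for all $X$.

The event $\cE_\ell$ says that $w$ is constant on each part of a certain partition of
$\{1,\dots,|\ell|\}$. We call these parts \emph{classes}. A variable $X$ gives $\ell_X$ classes,
each having one index in each segment of $X$. This is true with or without reversal,
and it is all that we use about the classes. Conditionally on $\cE_\ell$, the values of $w$
on the different classes are independent.

The word $w$ is constant on a class $\{i,i'\}$ or $\{i,i',i''\}$ with probability
\begin{equation}\label{class}
\frac{1+b_ib_{i'}}2\le\paren{\frac34}^2\quad\text{or}\quad
\frac{1+b_ib_{i'}+b_ib_{i''}+b_{i'}b_{i''}}4\le\paren{\frac34}^3,
\end{equation}
respectively. Thus $\PP(\cE_\ell)\le(3/4)^{|\ell|}$. Since $\sum_{k\ge1}(4/5)^{2k}=16/9$ and
$v(p)\le N/2$, the number of length vectors with $|\ell|=n$ is at most
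$$(5/4)^n\sum_\ell(4/5)^{|\ell|}\le(5/4)^n(4/3)^N.$$
These bounds also apply to every shift of the bias. So, for every bias,
\begin{equation}\label{long}
a_n\le(15/16)^n(4/3)^N\le0.97^n\qquad\text{for }n\ge10N.
\end{equation}
The shorter instances are the subject of the next three sections, where we prove the following.

\begin{proposition}\label{short}
Let $b>0$ be sufficiently small and let $N$ be sufficiently large in terms of $b$.
For every reduced pattern of length $N$, there is a bias such that $|b_i|\le2b$ for all $i$
and $a_n\le N^{-3}$ for all $n\le10N$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{growth} from Proposition~\ref{short}]
Fix a sufficiently small $b$ such that $2/(1+2b)>\alpha$. Take the bias of
Proposition~\ref{short} and put $\xi=1+1/N$. By~\eqref{long}, for large $N$ we have
$$\sum_{n\ge1}a_n\xi^n\le10e^{10}N^{-2}+\sum_{n>10N}0.98^n\le\frac1N=\xi-1.$$
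So Lemma~\ref{series} applies. The prefix $w_1\cdots w_n$ equals any given word with probability at most
$((1+2b)/2)^n$. Therefore at least $\big(2/((1+2b)\xi)\big)^n$ words of length $n$ avoid $p$,
and $2/((1+2b)\xi)\ge\alpha$ for large $N$.
\end{proof}

To prove Proposition~\ref{short}, we use that for every event $\cA$,
\begin{equation}\label{test}
\PP(w_1\cdots w_n\text{ is an instance of }p)\le\PP(\cA)+\sum_{|\ell|=n}\PP(\cE_\ell\setminus\cA).
\end{equation}
The event $\cA$ will say that some quadratic function of the letters is unusually large.

%%%%%%%%%%%%%%%%%%%%%
\section{Two kinds of long patterns}\label{sec:kinds}
%%%%%%%%%%%%%%%%%%%%%

Let $\tau$ be the number of variables that appear three times in $p$. Let $\pi$ be the involution of
$[N]$ that fixes the $3\tau$ positions of these variables and exchanges the two positions
of every other variable. For $I,J\subseteq[N]$, we put
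$$W(I,J)=|\{x\in I:\pi(x)\in J\}|.$$

Fix an integer $K\ge4$ and let $d=\lfloor\frac14\log_KN\rfloor$. For $0\le j\le d$, we put
$R_j=N/K^j$, so that $R_j\ge N^{3/4}$. Let $\cB_j$ be the partition of $[N]$ into the \emph{blocks}
$$\{x:(k-1)R_j<x\le kR_j\},\qquad 1\le k\le K^j.$$
Their sizes lie between $R_j/2$ and $2R_j$, and $\cB_{j+1}$ refines $\cB_j$.
A \emph{change} of a sequence $s$ is an index $x$ such that $s_x\ne s_{x+1}$.

The next lemma says that either $W$ is far from uniform on the smallest blocks, or there is a scale at which
$\pi$ does not correlate the variations of a sequence inside the blocks.
The proof is an entropy increment argument, as in Tao's treatment~\cite{Tao} of Szemer\'edi's
regularity lemma. A regularity lemma with partitions into intervals was applied to words
in~\cite{APP}.

\begin{lemma}\label{kinds}
At least one of the following holds.
\begin{enumerate}[(a)]
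\item $\sum_{I,J\in\cB_d}W(I,J)^2\ge\frac14e^{d/K}R_d^2$.
\item There exists $0\le j<d$ such that, for every $m$ and every $s\in[-2,2]^N$ with at most $m$ changes,
$$\sum_{x=1}^Ns_xs_{\pi(x)}\le\sum_{x=1}^N\bar s_x^{\,2}+O\paren{\frac N{\sqrt K}+\frac{mR_j}K},$$
where $\bar s_x$ is the average of $s$ on the block of $\cB_j$ containing $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
With the convention $0\ln0=0$, we define
$$H_j=\sum_{I,J\in\cB_j}\frac{W(I,J)}N\ln\frac{N\,W(I,J)}{|I||J|}.$$
Then $H_0=0$, and Jensen's inequality gives
$$e^{H_d}\le\sum_{I,J\in\cB_d}\frac{W(I,J)^2}{|I||J|}\le\frac4{R_d^2}\sum_{I,J\in\cB_d}W(I,J)^2.$$
So (a) holds if $H_d\ge d/K$. Otherwise, $H_{j+1}-H_j\le1/K$ for some $j<d$.

For $I\in\cB_{j+1}$, let $I^*$ be the block of $\cB_j$ containing $I$.
Consider the following two probability distributions on $\cB_{j+1}\times\cB_{j+1}$:
$$P(I,J)=\frac{W(I,J)}N,\qquad Q(I,J)=\frac{W(I^*,J^*)}N\cdot\frac{|I||J|}{|I^*||J^*|}.$$
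We have $\sum P\ln(P/Q)=H_{j+1}-H_j$. Pinsker's inequality~\cite[Lemma~11.6.1]{CT} states that
$(\sum|P-Q|)^2\le2\sum P\ln(P/Q)$. Hence $\sum|P-Q|\le\sqrt{2/K}$.

Suppose first that $s$ has a constant value $s_I$ on each $I\in\cB_{j+1}$. Then
\begin{align*}
\sum_xs_xs_{\pi(x)}=N\sum_{I,J}P(I,J)s_Is_J
&\le N\sum_{I,J}Q(I,J)s_Is_J+4N\sqrt{2/K}\\
&=\sum_x\bar s_x\bar s_{\pi(x)}+4N\sqrt{2/K},
\end{align*}
and $\sum_x\bar s_x\bar s_{\pi(x)}\le\sum_x\bar s_x^{\,2}$ by the Cauchy--Schwarz inequality.

In general, $s$ is non-constant on at most $m$ blocks of $\cB_{j+1}$, and we replace $s$ by $0$
on these blocks. This moves $s$, and hence $\bar s$, by at most $4mR_j/K$ in the $1$-norm.
So each of the two sums in (b) moves by at most $16mR_j/K$, and (b) follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Applying the method without bias}\label{sec:unbiased}
%%%%%%%%%%%%%%%%%%%%%

In this section, $b_i=0$ for all $i$. A variable $X$ contributes a factor $2^{-\ell_X}$ to
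$\PP(\cE_\ell)$ if it appears twice, and a factor $4^{-\ell_X}$ if it appears three times. Thus
\begin{equation}\label{triples}
a_n\le\sum_\ell\PP(\cE_\ell)=3^{-\tau}.
\end{equation}
This is enough for Proposition~\ref{short} when $\tau\ge3\ln N$.

\begin{lemma}\label{unbiased}
Suppose that $\tau<3\ln N$, that Lemma~\ref{kinds}(a) holds, and that $N$ is sufficiently large
in terms of $K$. Then the zero bias satisfies $a_n\le N^{-3}$ for all $n\le10N$.
\end{lemma}

\begin{proof}
Fix $n$. All blocks in this proof belong to $\cB_d$. We put $R=R_d$ and
$\omega=(\sum_{I,J}W(I,J)^2)^{1/2}$. Since $e^{d/K}\ge e^{-1}N^{1/(4K\ln K)}$, for large $N$ we have
\begin{equation}\label{omega}
\omega\ge N^\delta R,\qquad\text{where }\delta=\frac1{9K\ln K}.
\end{equation}

We call $\ell$ \emph{typical} if $|L_x-2x|\le R$ for all $x\in[N]$.
The numbers $3^\tau\PP(\cE_\ell)$ form a probability distribution on the set of all length vectors.
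Under this distribution, the $\ell_X$ are independent and geometric, with mean $2$ if $X$ appears twice and mean $4/3$
otherwise. So $|\EE L_x-2x|\le2\tau$. Also, $L_x$ is a linear combination of at most $N$ of the
$\ell_X$ with coefficients in $\{1,2,3\}$, so that
$\EE e^{\theta(L_x-\EE L_x)}\le e^{O(\theta^2N)}$ for $|\theta|\le\frac1{10}$.
We apply Markov's inequality with $\theta=\pm N^{-1/2}$ and sum over $x$. Since $R\ge N^{3/4}$, we get
\begin{equation}\label{atypical}
\sum_{\ell\text{ not typical}}\PP(\cE_\ell)=O\big(Ne^{-N^{1/4}}\big).
\end{equation}

To the block $I=\{x:(k-1)R<x\le kR\}$ we associate the set
$$\hat I=\{i\in[n]:(2k-4)R<i\le(2k+2)R\}.$$
These sets have size at most $7R$, and each index lies in at most three of them.
If $\ell$ is typical and $|\ell|=n$, then $S_x\subseteq\hat I$ for all $x\in I$.
For $i,i'\in[n]$, we define
$$M_{i,i'}=\sum_{I,J\,:\ i\in\hat I,\ i'\in\hat J}W(I,J),\qquad\text{and we put}\qquad
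T=\sum_{i\ne i'}M_{i,i'}w_iw_{i'}.$$
Each $M_{i,i'}$ is a sum of at most nine terms, so $\sum M_{i,i'}^2\le9(7R)^2\omega^2=(21R\omega)^2$.
Thus $T$ has mean $0$ and variance at most $2(21R\omega)^2$.

Now we condition on $\cE_\ell$, where $\ell$ is typical and $|\ell|=n$. Then $T$ becomes a multilinear polynomial
of degree at most $2$ in independent uniform signs, one for each class. The coefficient of a non-constant
monomial is a sum of at most $18$ entries of $M$, and each entry is used at most once. So the
conditional variance is at most $18(21R\omega)^2\le(90R\omega)^2$.

The conditional mean is the sum of the $M_{i,i'}$ over the ordered pairs of distinct indices in the same class.
Each position $x\ne\pi(x)$ provides such a pair with $i\in S_x$ and $i'\in S_{\pi(x)}$. For this pair,
$M_{i,i'}\ge W(I,J)$, where $I$ and $J$ are the blocks of $x$ and $\pi(x)$.
The sum of these numbers $W(I,J)$ over all $x\in[N]$ is $\omega^2$, and each of them is at most $\omega$. Hence
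$$\EE(T\mid\cE_\ell)\ge\omega^2-3\tau\omega\ge\omega^2/2.$$

Bonami's hypercontractive inequality~\cite[Theorem~9.21]{OD} states that a polynomial $f$ of degree at
most $2$ in independent uniform signs satisfies $(\EE|f|^r)^{1/r}\le(r-1)(\EE f^2)^{1/2}$ for all $r\ge2$.
We apply it with $r=4/\delta$ to $T$ minus its mean, with and without the conditioning.
Let $\cA$ be the event $T\ge\omega^2/4$. By Markov's inequality and~\eqref{omega}, both $\PP(\cA)$
and $\PP(T<\omega^2/4\mid\cE_\ell)$ are at most
$$\paren{\frac{90rR\omega}{\omega^2/4}}^r\le(360r)^rN^{-4}.$$
Now~\eqref{test}, \eqref{triples}, and~\eqref{atypical} give
$a_n\le2(360r)^rN^{-4}+O(Ne^{-N^{1/4}})$. Since $r$ depends only on $K$, this is at most $N^{-3}$ for large $N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Applying the method with a periodic bias}\label{sec:biased}
%%%%%%%%%%%%%%%%%%%%%

For the remaining patterns, we use a bias of order $b$ that is constant on long intervals.
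In an instance of $p$, a letter inherits the bias of the letter it is matched with, in addition to its own.
This creates a correlation of order $b^2$ between consecutive letters, and detecting it gains
a factor $e^{-\Omega(b^4N)}$ in~\eqref{test}. The bias may also make the events $\cE_\ell$ more likely,
but with the period given by Lemma~\ref{kinds}(b), we lose only a factor $e^{O(b^6N)}$.

\begin{lemma}\label{biased}
Let $b>0$ be sufficiently small, let $K=\lceil b^{-8}\rceil$, and let $N$ be sufficiently large in terms of $b$.
Suppose that $\tau<3\ln N$ and that Lemma~\ref{kinds}(b) holds. Then there is a bias with $|b_i|\le2b$
such that $a_n\le2\exp(-b^4N/32000)$ for all $n\le10N$.
\end{lemma}

\begin{proof}
We write $\beta=b^2$, so that $1/\sqrt K\le\beta^2$. We assume that $b\le\frac1{20}$ and that $N$ is large
enough to have $N^{1/4}\ln N\le\beta^3N$. Recall that the implied constants do not depend on $\beta$.

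\medskip\noindent\emph{The bias.}
Let $j$ be given by Lemma~\ref{kinds}(b). We put $R=R_j$ and $q=\lceil R/\sqrt K\rceil$. Since $j<d$, we have
$$N^{3/4}\le q\le2R/\sqrt K\le N.$$
Consider the sequence of period $3q$ in which $q$ terms equal to $2$ alternate with $2q$ terms equal to $-1$.
Our bias is $b$ times this sequence. To bound $a_n$, we let $\sigma$ be an arbitrary shift of the sequence,
we take $b_i=b\sigma_i$, and we bound the right-hand side of~\eqref{test} for a fixed $n\le10N$.
The sum of $\sigma$ over any interval has absolute value at most $2q$, and $\sigma_1,\dots,\sigma_n$
has at most $n/q+1\le11N/q$ changes.

\medskip\noindent\emph{Types of length vectors.}
Let $|\ell|=n$. For $x\in[N]$, we put $s_x=\sigma_{L_x}\in\{2,-1\}$. We call a variable \emph{ordinary}
if it appears twice and $\sigma$ is constant on each of its two segments, and \emph{exceptional} otherwise.
Let $G\subseteq[N]$ be the set of positions of the ordinary variables, so that $\pi(G)=G$, and let
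$$g=\sum_{x\notin G}\ell_x.$$
The \emph{type} of $\ell$ is the pair $(s,G)$. The sequence $s$ has at most $11N/q\le11N^{1/4}$ changes,
and there are at most $\tau+11N/q=O(N^{1/4})$ exceptional variables. So the number of types is at most
$e^{O(N^{1/4}\ln N)}\le e^{O(\beta^3N)}$.

By~\eqref{class}, we have
\begin{equation}\label{weight}
\PP(\cE_\ell)\le\paren{\frac34}^g\prod_{x\in G,\ x<\pi(x)}\paren{\frac{1+\beta s_xs_{\pi(x)}}2}^{\ell_x}.
\end{equation}
Let $\bar s_x$ be the average of $s$ on the block of $\cB_j$ containing $x$.
Lemma~\ref{kinds}(b) with $m=11N/q$ gives
\begin{equation}\label{regular}
\sum_{x=1}^Ns_xs_{\pi(x)}\le\sum_{x=1}^N\bar s_x^{\,2}+O(\beta^2N).
\end{equation}
For each of the $N/R$ blocks $I\in\cB_j$, the segments $S_x$ with $x\in I$ form an interval. Since $|\bar s_x|\le2$, we obtain
$\sum_x\bar s_x\sum_{i\in S_x}\sigma_i\le4qN/R\le8\beta^2N$. For $x\in G$, the inner sum is $s_x\ell_x$. Hence
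\begin{equation}\label{balance}
8\beta^2N+4g-\sum_{x\in G}\bar s_xs_x\ell_x\ge0.
\end{equation}

\medskip\noindent\emph{The correlation of consecutive letters.}
We put $\tilde w_i=w_i-b\sigma_i$ and
$$T=\sum_{i=1}^{n-1}\tilde w_i\tilde w_{i+1}.$$
Then $\EE T=0$. Let us bound $\EE(T\mid\cE_\ell)$ from below. For every $i$, we have $\EE(\tilde w_i\mid\cE_\ell)=O(b)$.
If $i\in S_x$ with $x\in G$, then the class of $i$ is $\{i,i'\}$ with $i'\in S_{\pi(x)}$, and more precisely
$$\EE(\tilde w_i\mid\cE_\ell)=\frac{b\sigma_i+b\sigma_{i'}}{1+\beta\sigma_i\sigma_{i'}}-b\sigma_i=bs_{\pi(x)}+O(b^3).$$
If $i$ and $i+1$ lie in different classes, then $\tilde w_i$ and $\tilde w_{i+1}$ are conditionally independent.
If they lie in the same class, then $\tilde w_i\tilde w_{i+1}\ge0.81\ge4\beta$ on $\cE_\ell$.
In both cases, if $i\in S_x$ and $i+1\in S_y$ with $x,y\in G$, then
$$\EE(\tilde w_i\tilde w_{i+1}\mid\cE_\ell)\ge\beta s_{\pi(x)}s_{\pi(y)}-O(\beta^2).$$
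There are at most $2g$ other terms in $T$, and each has conditional mean at least $-O(\beta)$. Thus
$$\EE(T\mid\cE_\ell)\ge\beta\sum_{x\in G}(\ell_x-1)s_{\pi(x)}^2
+\beta\sum_{x,\,x+1\in G}s_{\pi(x)}s_{\pi(x+1)}-O(\beta g+\beta^2N).$$
Any two numbers $\mu,\nu\in\{2,-1\}$ satisfy $(\mu+\nu)^2\ge1$, that is, $\mu\nu\ge\frac12(1-\mu^2-\nu^2)$.
This is why the two values of $\sigma$ were not chosen to be opposite.
The second sum has at least $N-1-2g$ terms, so it is at least
$\frac12(N-1-2g)-\sum_{x\in G}s_{\pi(x)}^2$. Using $\ell_{\pi(x)}=\ell_x$, we obtain
\begin{equation}\label{mean}
\EE(T\mid\cE_\ell)\ge\frac{\beta N}2+\beta\sum_{x\in G}(\ell_x-2)s_x^2-O(\beta g+\beta^2N).
\end{equation}

We use the bounded differences inequality~\cite{McD} in its exponential moment form. It states that if a function $f$ of $k$
independent random variables moves by at most $D$ when one of them is modified, then
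$\EE e^{\theta(f-\EE f)}\le e^{\theta^2kD^2/8}$ for all real $\theta$.
Modifying one letter moves $T$ by at most $4.4$, and a class has at most three indices.
So the inequality applies to $T$ with $k\le10N$ and $D=14$, with or without conditioning on $\cE_\ell$.
We put $c=1/2000$ and take $\theta=\pm c\beta$, so that $\theta^2kD^2/8\le c\beta^2N/8$.
Let $\cA$ be the event $T\ge\beta N/4$. Markov's inequality gives
\begin{equation}\label{alarm}
\PP(\cA)\le e^{-c\beta^2N/8},
\end{equation}
and, together with~\eqref{mean},
\begin{align}
\PP(T<\beta N/4\mid\cE_\ell)
&\le\exp\Big(\frac{3c\beta^2N}8-c\beta\,\EE(T\mid\cE_\ell)\Big)\notag\\
&\le\exp\Big(-\frac{c\beta^2N}8-c\beta^2\sum_{x\in G}(\ell_x-2)s_x^2+O(\beta^2g+\beta^3N)\Big).\label{quiet}
\end{align}

\medskip\noindent\emph{Summing over a type.}
Fix a type $(s,G)$. For an ordinary variable $X$ with positions $x$ and $y$, we define
$$\gamma_X=\beta s_xs_y,\qquad u_X=\beta(\bar s_xs_x+\bar s_ys_y),\qquad z_X=c\beta^2(s_x^2+s_y^2).$$
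These numbers depend only on the type. We multiply~\eqref{weight} by~\eqref{quiet}, and then by the exponential
of $\beta$ times the left-hand side of~\eqref{balance}, which is a factor at least $1$.
Since $\frac34e^{O(\beta)}\le\frac45$ for small $\beta$, every $\ell$ of type $(s,G)$ satisfies
\begin{equation}\label{product}
\PP(\cE_\ell\setminus\cA)\le e^{-c\beta^2N/8+O(\beta^3N)}\paren{\frac45}^g
\prod_{X\text{ ordinary}}e^{2z_X}\paren{\frac{1+\gamma_X}{2e^{u_X+z_X}}}^{\ell_X}.
\end{equation}
To bound the sum over the vectors of this type, we keep $s$ and $G$ fixed and let every $\ell_X$ in the right-hand side
range over all positive integers. The sum then factorizes.
Each exceptional variable contributes a factor at most $16/9$, so together they contribute at most $e^{O(\beta^3N)}$.
An ordinary variable $X$ contributes a geometric series, which converges for small $\beta$. Omitting the subscript $X$ on
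$\gamma$, $u$, and $z$, its sum is
$$F_X=e^{2z}\,\frac{1+\gamma}{2e^{u+z}-1-\gamma}\le e^{2z}\,\frac{1+\gamma}{1+2u+2z-\gamma}.$$
We have $|\gamma|\le4\beta$, $|u|\le2\beta(|\bar s_x|+|\bar s_y|)\le8\beta$, and $z=O(\beta^2)$.
Expanding the logarithms to second order gives
\begin{align*}
\ln F_X&\le2z+\gamma-\frac{\gamma^2}2-(2u+2z-\gamma)+\frac{(2u-\gamma)^2}2+O(\beta^3)\\
&=2\gamma-2u+2u(u-\gamma)+O(\beta^3)\\
&\le2\gamma-2u+48\beta^2(|\bar s_x|+|\bar s_y|)+O(\beta^3).
\end{align*}
Summing over the ordinary variables, we get
$$\sum_X\ln F_X\le\sum_{x\in G}\Big(\beta s_xs_{\pi(x)}-2\beta\bar s_xs_x+48\beta^2|\bar s_x|\Big)+O(\beta^3N).$$
Only $O(N^{1/4})$ positions lie outside $G$, so we may extend the sum to all of $[N]$.
By~\eqref{regular} and the identity $\sum_x\bar s_xs_x=\sum_x\bar s_x^{\,2}$, we obtain
$$\sum_X\ln F_X\le\sum_{x=1}^N\Big(-\beta\bar s_x^{\,2}+48\beta^2|\bar s_x|\Big)+O(\beta^3N).$$
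Each term of the last sum equals $576\beta^3-\beta(|\bar s_x|-24\beta)^2$. Hence $\prod_XF_X\le e^{O(\beta^3N)}$.

So the sum of~\eqref{product} over the vectors of one type is at most $e^{-c\beta^2N/8+O(\beta^3N)}$.
There are at most $e^{O(\beta^3N)}$ types, and all our bounds are uniform in the shift $\sigma$.
By~\eqref{test} and~\eqref{alarm}, there is thus an absolute constant $C>0$ such that
$$a_n\le2e^{-c\beta^2N/8+C\beta^3N}.$$
For $\beta\le c/(16C)$, this is at most $2e^{-c\beta^2N/16}=2\exp(-b^4N/32000)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{short}]
Let $b$ be small enough for Lemma~\ref{biased} and let $K=\lceil b^{-8}\rceil$.
If $\tau\ge3\ln N$, then the zero bias works by~\eqref{triples}. Otherwise, we apply Lemma~\ref{kinds}.
We conclude by Lemma~\ref{unbiased} in case (a) and by Lemma~\ref{biased} in case (b).
In each case, the required lower bound on $N$ depends only on $b$.
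\end{proof}

This completes the proofs of Theorems~\ref{main} and~\ref{growth}.

%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:con}
%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{main} determines the avoidability index of all but finitely many doubled patterns,
and the limit $2$ for the growth rate in Theorem~\ref{growth} is best possible.
The avoiding word has to depend on the pattern, since by~\cite[Section~5]{O16} every infinite word over a
finite alphabet contains instances of arbitrarily long doubled patterns.

Our proof is effective, but the value of $k$ that it gives is enormous, and we do not obtain the list of the exceptions.
The pattern $ABCCBADD$ shows that $k\ge5$~\cite{OP}, and we do not know whether $k=5$ suffices.
Domenech and Ochem~\cite{DO} also conjecture that every square-free doubled pattern is $2$-avoidable.
By Theorem~\ref{main}, this conjecture has at most finitely many counterexamples.

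\end{document}
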